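\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}

\title[Optimal observability at two points in time]{Uncertainty principle, dispersion and optimal two-time observability outside sets of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cost of observing solutions of $i\partial_tu=(-\Delta)^{s/2}u$ on $\R^n$ at two instants, a time $T$ apart, outside two arbitrary sets of finite measure $r_1^n\le r_2^n$. For every $s>2$ and every $n$ the cost is at most $C\exp(Cr_1(r_2/T)^{1/(s-1)})$, and this is optimal. The same holds for the linear KdV equation. Thus the bound conjectured for Nazarov's uncertainty principle in $\R^n$, which is the case $s=2$, is true for every order above two. For $s=2$ we prove it with a logarithmic weight on one of the sets. For $s<2$ the inequality fails for some sets of arbitrarily small measure, but the optimal bound persists for balls whenever $s>1$.
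\end{abstract}

\maketitle

\section{Introduction}

Wang, Wang and Zhang \cite{WWZ} showed that a solution $u$ of the free Schr\"odinger equation on $\R^n$ is controlled by its values outside two balls at two instants $t_1<t_2$. With $T=t_2-t_1$, their estimate reads
\begin{equation}\label{eq:WWZ}
\int_{\R^n}|u_0|^2\,dx\le Ce^{Cr_1r_2/T}\Big(\int_{|x|\ge r_1}|u(x,t_1)|^2\,dx+\int_{|x|\ge r_2}|u(x,t_2)|^2\,dx\Big).
\end{equation}
Up to a dilation and two unimodular factors, $e^{iT\Delta}$ is the Fourier transform. So \eqref{eq:WWZ} is a special case of the uncertainty principle
\begin{equation}\label{eq:Naz}
\int_{\R^n}|f|^2\,dx\le C(A,B)\Big(\int_{\R^n\setminus A}|f|^2\,dx+\int_{\R^n\setminus B}|\hat f|^2\,d\xi\Big),\qquad |A|,|B|<\infty,
\end{equation}
of Amrein and Berthier \cite{AB}. Nazarov \cite{Na} proved that one can take $C(A,B)=Ce^{C|A||B|}$ when $n=1$. In higher dimensions Jaming \cite{Jam} obtained the exponent
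$$C\min\{|A||B|,\ |A|^{1/n}w(B),\ w(A)|B|^{1/n}\},$$
where $w$ is the mean width. The conjectured constant, suggested by the case of balls, is
\begin{equation}\label{eq:conj}
C(A,B)=Ce^{C(|A||B|)^{1/n}};
\end{equation}
see \cite{Jam} and the introduction of \cite{DF}.

Huang and Soffer \cite{HS} asked what remains of \eqref{eq:WWZ} when the propagator is no longer a Fourier transform. They combined an uncertainty principle with minimal velocity estimates, and treated a class of repulsive potentials as well as $H=(-\Delta)^{s/2}$, $s\ge1$. In the fractional case their inequality concerns balls whose radii satisfy $r_2=\sigma T/r_1^{s-1}$ and $T>T_0r_1^s$, with $\sigma$ and $T_0$ fixed. For the linear KdV equation, Li and Wang \cite{LW} treated complements of intervals, and Wang and Wang \cite{WW} treated complements of sets of finite measure by a compactness argument. Further results for second order equations can be found in \cite{XWD,DF,LY}. The arguments of Nazarov and Jaming depend on the Poisson summation formula. As far as we know, no explicit constant valid for all sets of finite measure was available for any $s\ne2$, even when $n=1$.

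In this paper we find the optimal one. Let $u(t)=e^{-itH}u_0$, where $H=(-\Delta)^{s/2}$ and $s>2$. Let $E_1,E_2\subset\R^n$ be arbitrary sets of finite measure, and let $r_1\le r_2$ be the numbers $|E_1|^{1/n},|E_2|^{1/n}$ in increasing order. Our main result, Theorem \ref{thm:main}, gives
\begin{equation}\label{eq:main}
\int_{\R^n}|u_0|^2\,dx\le Ce^{Cr_1(r_2/T)^{1/(s-1)}}\Big(\int_{\R^n\setminus E_1}|u(x,t_1)|^2\,dx+\int_{\R^n\setminus E_2}|u(x,t_2)|^2\,dx\Big)
\end{equation}
for all $T=t_2-t_1>0$, with $C=C(n,s)$. If one puts $s=2$, then \eqref{eq:main} becomes exactly the conjecture \eqref{eq:conj}. The proof uses only translation invariance and a dispersive estimate, so it also covers the linear KdV equation and many other equations of order greater than two. Three further results complete the picture.
\begin{itemize}
\item For balls centered at the origin, \eqref{eq:main} holds for every $s>1$, with no relation between $r_1$, $r_2$ and $T$ (Theorem \ref{thm:balls}). The exponent is optimal for all values of these parameters (Theorem \ref{thm:sharp}).
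\item For $0<s<2$ there are sets of arbitrarily small measure for which no finite constant works (Theorem \ref{thm:fail}). Hence two-time observability outside all sets of finite measure holds if and only if $s\ge2$.
\item For $s=2$ we obtain \eqref{eq:conj} in every dimension with $A$ arbitrary, provided that the measure of $B$ is computed with a logarithmic weight (Theorem \ref{thm:fourier}). We do not remove this weight, so we do not prove \eqref{eq:conj} itself.
\end{itemize}

We now describe the method. As in \cite{HS}, low frequencies are handled by an uncertainty principle and high frequencies by a propagation estimate. The difficulty is that for large sets the two ranges do not meet. At the cost allowed in \eqref{eq:main}, the uncertainty principle reaches only up to the frequency $\lambda_0=(r_2/T)^{1/(s-1)}$. The dispersive estimate makes the localized propagator small only at frequencies which are larger by a power of $r_1\lambda_0$.

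We cross this gap from above, one dyadic shell at a time. Suppose that $f$ and $e^{-iTH}f$ are extremely small outside the two sets, and that $f$ is essentially band-limited. A Remez inequality lets us replace the sets by unions of cubes. The measure of such a union is stable under small translations, so we may cut out the top shell of $f$ and translate it over a grid of $q^n$ points. These translates are independent in a quantitative sense, and all their linear combinations are localized at both times. When $q^n$ is large compared with the squared Hilbert--Schmidt norm of the localized propagator on that shell, this forces the shell to be negligible. The cost of the step is governed by $q$ and not by $q^n$, which explains the $n$-th roots in \eqref{eq:main}. For $s>2$ the values of $q$ decrease geometrically along the shells, and the costs can be summed. The idea of comparing translates with a Hilbert--Schmidt bound is due to Amrein and Berthier \cite{AB}. A quantitative use of translates also appears in Nazarov's work on lacunary series \cite{Na}.

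As applications we obtain a unique continuation theorem whose hypothesis involves only the distribution functions of $u(t_1)$ and $u(t_2)$, an observability inequality outside moving sets, and the optimal cost of control by two impulses.

Section \ref{sec:tools} contains the tools. The observability inequalities are proved in Section \ref{sec:obs} and their optimality in Section \ref{sec:sharp}. The applications are in Section \ref{sec:appl}, and a frequency cutoff is constructed in the appendix.

\section{Main tools}\label{sec:tools}

We use the unitary Fourier transform and write $D=-i\nabla$. The norm of $L^2(\R^n)$ is $\|\cdot\|$, that of $L^2(\Omega)$ is $\|\cdot\|_\Omega$, and $\Omega^c=\R^n\setminus\Omega$. We write $\chi(\Omega)$ for multiplication by the characteristic function of $\Omega$, and $\chi(D\in B)$ for the corresponding Fourier multiplier. Cubes have sides parallel to the axes. In this section all constants depend only on $n$. Given a frequency $\lambda>0$ and an integer $m\ge1$, we put
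\begin{equation}\label{eq:ell}
\ell=Lm/\lambda,\qquad L=1024n^2.
\end{equation}

\subsection{Two uncertainty estimates}
We shall use three known inequalities.

\smallskip\noindent
(a) (Brudnyi--Ganzburg \cite{BG}) Let $Q\subset\R^n$ be a cube, let $\omega\subset Q$ satisfy $|\omega|\ge(1-t)|Q|$ with $0<t<1$, and let $p$ be a polynomial of degree at most $d$. If $T_d$ is the Chebyshev polynomial, then
$$\sup_Q|p|\le T_d\Big(\frac{1+t^{1/n}}{1-t^{1/n}}\Big)\sup_\omega|p|.$$

\noindent
(b) (Tur\'an--Nazarov \cite{Na}) If $p(t)=\sum_{k=0}^{q-1}c_ke^{ikt}$ and $\omega$ is a subset of positive measure of a period, then $\sup_\R|p|\le(C/|\omega|)^{q}\sup_\omega|p|$.

\smallskip\noindent
(c) (Logvinenko--Sereda, with the constant of Kovrijkine \cite{Ko}) Suppose that $|\Omega\cap Q|\ge\gamma|Q|$ for every cube $Q$ of side $\rho$. If the Fourier transform of $G\in L^2$ is supported in a cube of side $b$, then $\|G\|\le(C/\gamma)^{C(\rho b+1)}\|G\|_\Omega$.

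\smallskip
The first lemma says that a band-limited function cannot hide in the sparse part of a set. Tile $\R^n$ by cubes $Q$ of side $\ell$. For a measurable set $E$ and $0<\eta\le1/4$, let $E^*$ be the union of the tiles with $|Q\cap E|\ge\eta^{2n}|Q|$. Then
\begin{equation}\label{eq:Estar}
|E^*|\le\eta^{-2n}|E|.
\end{equation}

\begin{lemma}\label{lem:holes}
There is $C_0\ge1$ such that, if $\supp\hat f\subset\{|\xi|\le\lambda\}$, then
$$\|f\|_{(E^*)^c}\le2\eta^{-n}e^{C_0\eta m}\big(\|f\|_{E^c}+e^{-4m}\|f\|\big).$$
\end{lemma}

\begin{proof}
Let $Q$ be a tile, and let $p_y$ be the Taylor polynomial of $f$ of degree $d-1$ at $y\in Q$. For $x\in Q$,
$$|f(x)-p_y(x)|\le\frac{(\sqrt n\,\ell)^d}{(d-1)!}\int_0^1(1-t)^{d-1}|\nabla^df(y+t(x-y))|\,dt.$$
Take the norm in $L^2(Q\times Q,\,dx\,dy/|Q|)$. Change variables in $x$ when $t\ge1/2$, and in $y$ when $t<1/2$. This shows that for some $y$ the polynomial $p_Q=p_y$ satisfies
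$$\|f-p_Q\|_Q\le2^{n/2}\frac{(\sqrt n\,\ell)^d}{d!}\|\nabla^df\|_Q.$$
Now $\|\nabla^df\|\le\lambda^d\|f\|$ and $\lambda\ell=Lm$. If $d=C'm$ with a large integer $C'$, then
\begin{equation}\label{eq:taylor}
\Big(\sum_Q\|f-p_Q\|_Q^2\Big)^{1/2}\le2^{n/2}\Big(\frac{e\sqrt n\,Lm}{d}\Big)^d\|f\|\le e^{-4m}\|f\|.
\end{equation}

Suppose that $|Q\cap E|<\eta^{2n}|Q|$. By Chebyshev's inequality,
$$|p_Q|\le\eta^{-n}|Q|^{-1/2}\|p_Q\|_{Q\setminus E}$$
on a subset of $Q$ of measure at least $(1-2\eta^{2n})|Q|$. With $r=\sqrt2\,\eta$ we have
$$T_d\Big(\frac{1+r^2}{1-r^2}\Big)\le\Big(\frac{1+r}{1-r}\Big)^d\le e^{4\eta d}.$$
So (a) gives $\|p_Q\|_Q\le\eta^{-n}e^{4\eta d}\|p_Q\|_{Q\setminus E}$, and therefore
$$\|f\|_Q\le2\eta^{-n}e^{4\eta d}\big(\|f\|_{Q\setminus E}+\|f-p_Q\|_Q\big).$$
Take the $\ell^2$ norm over these tiles and use \eqref{eq:taylor}. The lemma follows with $C_0=4C'$.
\end{proof}

For an integer $q\ge1$, let $\mathcal P_q$ be the space of trigonometric polynomials
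$$P(\xi)=\sum_{\alpha\in\{0,\dots,q-1\}^n}c_\alpha e^{i\alpha\cdot\xi/\lambda}.$$
It has dimension $q^n$. If $q\le m$, then $P(D)$ is a linear combination of translations by vectors in $[-\ell,\ell]^n$. The second lemma measures the independence of these translates.

\begin{lemma}\label{lem:indep}
There is $C_1\ge1$ with the following property. Let $1\le q\le m$ and $N\ge1$, and let $v\in L^2$ be supported in a union of at most $N$ cubes of side $3\ell$. Then
$$\|P(D)v\|\ge\Big(\frac{q}{C_1Nm}\Big)^{nq}\|P\|_\infty\|v\|,\qquad P\in\mathcal P_q.$$
\end{lemma}

\begin{proof}
Consider the concentric closed cubes of side $5\ell$, and split $v$ according to the connected components of their union. The pieces have disjoint supports, and so do their images under $P(D)$. We may therefore assume that $v$ is supported in a single cube of side $b=5N\ell$.

Put $\rho=q/b$, so that $\rho/\lambda=q/(5LNm)\le1$. If $p$ is as in (b), then
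$$|p(\xi_1/\lambda)|\ge\Big(\frac{\rho}{2C\lambda}\Big)^q\|p\|_\infty$$
on at least half of every interval of length $\rho$. Start from a point where $|P|$ is maximal, and apply this to $\xi_1,\dots,\xi_n$ in turn. By Fubini's theorem, the set
$$\Omega=\Big\{\xi:\ |P(\xi)|\ge\Big(\frac{\rho}{2C\lambda}\Big)^{nq}\|P\|_\infty\Big\}$$
fills at least the fraction $2^{-n}$ of every cube of side $\rho$. Since $\rho b=q$, (c) applied to $G=\hat v$ gives $\|\hat v\|_\Omega\ge e^{-Cq}\|v\|$. The claim now follows from Plancherel's theorem.
\end{proof}

\subsection{Removing high frequencies}
Fix a radial $\theta\in C_0^\infty(\R^n)$ with $0\le\theta\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set
$$\varphi(\xi)=\theta(\xi)-\theta(2\xi),\qquad \Phi(\xi)=\varphi(\xi)+\varphi(2\xi)+\varphi(4\xi).$$
Then $0\le\Phi\le1$, and $\Phi=1$ for $1/4\le|\xi|\le1$.

In this subsection $U$ is a unitary Fourier multiplier, $B\subset\R^n$ is measurable, and $E,F$ have finite measure. We consider a function $f$ with
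\begin{equation}\label{eq:small}
\|f\|=1,\qquad f=\chi(D\in B)f,\qquad \|f\|_{E^c}\le e^{-4m},\qquad\|Uf\|_{F^c}\le e^{-4m},
\end{equation}
and we estimate the nonincreasing function
$$\tau(\lambda)=\max\big\{\|\chi(|D|>\lambda)f\|,\ e^{-4m}\big\}.$$
The following observation will be used twice. Let $\Psi(D)$ be a multiplier of norm at most one, and let $v=\chi(D\in B)v$. For any sets $E',F'$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
\|v\|\le\|\chi(F')U\Psi(D)\chi(D\in B)\chi(E')v\|+\|v\|_{(E')^c}+\|Uv\|_{(F')^c}+\|(1-\Psi(D))v\|.
\end{equation}

We begin with the range in which the localized propagator is small.

\begin{lemma}\label{lem:start}
Assume \eqref{eq:small}. Suppose that
$$\big\|\chi(F')U(1-\theta(D/\lambda))\chi(D\in B)\chi(E')\big\|_{L^2\to L^2}\le\tfrac12$$
whenever $E'$ and $F'$ are unions of $4m+1$ translates of $E$ and $F$, respectively, by vectors of length at most $m/\lambda$. Then $\tau(20\sqrt n\,\lambda)\le C\sqrt m\,e^{-4m}$.
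\end{lemma}

\begin{proof}
Let $0<y\le y_0=1/(2e\lambda)$ and $1\le k\le n$, and put $v=\sin^{4m}(yD_k)f$. This multiplier has norm one and commutes with $U$. It is a combination of $4m+1$ translations by vectors of length at most $4my_0\le m/\lambda$. For the corresponding sets $E',F'$ we thus have
$$\|v\|_{(E')^c}\le e^{-4m},\qquad\|Uv\|_{(F')^c}\le e^{-4m},\qquad\|\theta(D/\lambda)v\|\le(2\lambda y_0)^{4m}=e^{-4m}.$$
By \eqref{eq:triangle}, $\|v\|\le6e^{-4m}$.

If $|\xi|>20\sqrt n\,\lambda$, then $y_0|\xi_k|\ge\pi$ for some $k$, and for this $k$
$$\frac1{y_0}\int_0^{y_0}\sin^{8m}(y\xi_k)\,dy\ge\frac12\binom{8m}{4m}2^{-8m}\ge\frac1{2(8m+1)}.$$
It remains to average $\|v\|^2$ over $y$ and sum over $k$.
\end{proof}

The next lemma is the main step. It does not ask for any operator to be small.

\begin{lemma}\label{lem:step}
Assume \eqref{eq:small}. Let $0<\eta\le1/4$, let $1\le q\le m$ be an integer, and let $N\ge\max\{1,\eta^{-2n}|E|\ell^{-n}\}$. Put $\kappa=5^n\eta^{-2n}$. Suppose that
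\begin{equation}\label{eq:HSq}
\big\|\chi(F')U\Phi(D/\lambda)\chi(D\in B)\chi(E')\big\|_{\HS}^2<q^n/4
\end{equation}
whenever $|E'|\le\kappa|E|$, $|F'|\le\kappa|F|$, and $E',F'$ lie within distance $3\sqrt n\,\ell$ of $E,F$, respectively. Then
$$\tau(\lambda/2)\le100\,\eta^{-n}e^{C_0\eta m}\Big(\frac{C_1Nm}{q}\Big)^{nq}\tau(\lambda).$$
\end{lemma}

\begin{proof}
Let $f_\lambda=\chi(|D|\le\lambda)f$. Both $\|f_\lambda\|_{E^c}$ and $\|Uf_\lambda\|_{F^c}$ are at most $2\tau(\lambda)$. Lemma \ref{lem:holes} therefore gives
\begin{equation}\label{eq:nu}
\|f_\lambda\|_{(E^*)^c}\le\nu,\qquad\|Uf_\lambda\|_{(F^*)^c}\le\nu,\qquad\text{where }\ \nu=6\eta^{-n}e^{C_0\eta m}\tau(\lambda)\ge e^{-4m}.
\end{equation}
By \eqref{eq:Estar}, the sets
$$E'=E^*+[-2\ell,2\ell]^n,\qquad F'=F^*+[-2\ell,2\ell]^n$$
are admissible in \eqref{eq:HSq}. Denote the corresponding operator by $S$. Let $p$ be the cutoff of Lemma \ref{lem:cutoff}, and put
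$$g=p(D)f_\lambda,\qquad\sigma=\Big(\frac{q}{C_1Nm}\Big)^{nq}\le1.$$
We claim that
\begin{equation}\label{eq:claim}
\|g\|\le8\nu/\sigma.
\end{equation}

Take $P\in\mathcal P_q$ with $\|P\|_\infty=1$, and let $v=P(D)g$. The operator $P(D)p(D)$ has norm at most one and is a combination of translations by vectors in $[-2\ell,2\ell]^n$. Moreover $|p(\xi)|\le e^{-4m}$ for $|\xi|\le\lambda/4$. Hence
$$\|v\|_{(E')^c}\le\nu,\qquad\|Uv\|_{(F')^c}\le\nu,\qquad\|(1-\Phi(D/\lambda))v\|\le\nu,$$
and \eqref{eq:triangle} yields $\|Sv\|\ge\|v\|-3\nu$.

To bound $\|v\|$ from below, consider $g^\sharp=p(D)\chi(E^*)f_\lambda$. By \eqref{eq:Estar} it is supported in at most $N$ cubes of side $3\ell$, and by \eqref{eq:nu} it satisfies $\|g-g^\sharp\|\le\nu$. Lemma \ref{lem:indep} gives
$$\|v\|\ge\sigma\|g^\sharp\|-\nu\ge\sigma\|g\|-2\nu.$$
Suppose that \eqref{eq:claim} fails. Then $\|v\|>6\nu$, and hence $\|Sv\|\ge\|v\|/2$, for every such $P$. So $\{P(D)g:P\in\mathcal P_q\}$ is a space of dimension $q^n$ on which $S$ is bounded below by $1/2$. This gives $\|S\|_{\HS}^2\ge q^n/4$, contrary to \eqref{eq:HSq}, and \eqref{eq:claim} is proved.

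Finally, $p(\xi)\ge1/2$ for $\lambda/2\le|\xi|\le\lambda$. Thus $\tau(\lambda/2)\le\tau(\lambda)+2\|g\|$, and the lemma follows from \eqref{eq:claim}.
\end{proof}

\section{Sharp observability inequalities for dispersive equations}

\subsection{Observability inequalities}\label{sec:obs}
All our upper bounds come from one abstract statement. It turns a Hilbert--Schmidt bound on each dyadic shell into an observability inequality.

\begin{theorem}\label{thm:abstract}
There is a constant $C_*$, depending only on $n$, with the following property. Let $U$ be a unitary Fourier multiplier, let $B\subset\R^n$ be measurable, and let $E,F$ have finite measure. Let $\lambda_0>0$ and $a\ge\max\{1,\lambda_0|E|^{1/n}\}$, and write $\lambda_j=2^j\lambda_0$. Suppose that
\begin{equation}\label{eq:hyp}
\big\|\chi(F')U\varphi(D/\lambda_j)\chi(D\in B)\chi(E')\big\|_{\HS}\le\kappa\Big(\frac{a}{(1+j)^{12}}\Big)^{n/2}
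\end{equation}
for all $j\ge0$, all $\kappa\ge1$, and all sets $E',F'$ which satisfy $|E'|\le\kappa|E|$, $|F'|\le\kappa|F|$ and lie within distance $C_*a/\lambda_0$ of $E,F$, respectively. Then
$$\|f\|\le e^{C_*a}\big(\|f\|_{E^c}+\|Uf\|_{F^c}\big)\qquad\text{whenever }f=\chi(D\in B)f.$$
\end{theorem}

\begin{proof}
Let $K=K(n)$ be a large number, and put
$$m=\lceil Ka\rceil,\qquad C_*=6\sqrt n\,LK.$$
The constants $C$ and $C_2$ below do not depend on $K$. Since $4m\le C_*a$, it suffices to show that no $f$ satisfies \eqref{eq:small}. Suppose that one does. We shall apply Lemmas \ref{lem:start} and \ref{lem:step} with $\lambda\ge\lambda_0$. The sets occurring there lie within distance $3\sqrt n\,Lm/\lambda_0\le C_*a/\lambda_0$ of $E$ and $F$, so \eqref{eq:hyp} is available for them.

\emph{Step 1: very high frequencies.} Let $J_0=\lceil m^{1/3}\rceil$. We have
$$1-\theta(D/\lambda_{J_0})=\sum_{j>J_0}\varphi(D/\lambda_j)$$
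in the strong sense. Use \eqref{eq:hyp} with $\kappa=4m+1$, and recall that $a\le m$. For $\lambda=\lambda_{J_0}$ the operator in Lemma \ref{lem:start} has norm at most
$$5m^{1+n/2}\sum_{j>J_0}(1+j)^{-6n}\le5m^{1+n/2}J_0^{1-6n}\le5m^{-1/6}\le\tfrac12.$$
Hence there is an integer $J$ with
\begin{equation}\label{eq:top}
2\le J\le Cm^{1/3},\qquad\tau(\lambda_J)\le C\sqrt m\,e^{-4m}\le e^{-3m}.
\end{equation}

\emph{Step 2: intermediate frequencies.} Put $\eta_j=1/(4C_0j^2)$ for $j\ge1$. For $2\le j\le J$ we apply Lemma \ref{lem:step} with $\lambda=\lambda_j$ and $\eta=\eta_j$. By \eqref{eq:hyp} for the indices $j-2$, $j-1$ and $j$, the left side of \eqref{eq:HSq} is at most
$$9\big(5^n\eta_j^{-2n}\big)^2\Big(\frac{a}{(j-1)^{12}}\Big)^n\le\frac14\Big(\frac{C_2a}{j^4}\Big)^n.$$
So we may take $q=q_j=\lfloor C_2aj^{-4}\rfloor+1$, which is at most $m$ when $K$ is large. Since $|E|^{1/n}/\ell\le2^ja/(Lm)\le2^j$, we may take $N=(2^j\eta_j^{-2})^n\le e^{Cj}$. We obtain
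$$\log\frac{\tau(\lambda_{j-1})}{\tau(\lambda_j)}\le\frac{m}{4j^2}+Cq_j\Big(j+\log\frac m{q_j}\Big)\le\frac{m}{4j^2}+C\big(jq_j+\sqrt{mq_j}\big).$$
Summing over $j$ gives
$$\log\frac{\tau(\lambda_1)}{\tau(\lambda_J)}\le\frac m2+C\big(a+J^2+\sqrt{am}+J\sqrt m\big)\le\frac m2+C\big(K^{-1/2}m+m^{5/6}\big).$$
As $m\ge K$, the right side is at most $m$ when $K$ is large. By \eqref{eq:top}, $\tau(\lambda_1)\le e^{-2m}$.

\emph{Step 3: low frequencies.} Apply Lemma \ref{lem:holes} to $\chi(|D|\le\lambda_1)f$, with $\lambda=\lambda_1$ and $\eta=\eta_1$. For large $K$,
$$|E|^{1/n}\le\frac{m}{K\lambda_0}<\eta_1^2\,\frac{Lm}{\lambda_1}=\eta_1^2\ell,$$
so $E^*$ is empty. It follows that
$$1=\|f\|\le\tau(\lambda_1)+6\eta_1^{-n}e^{m/4}\tau(\lambda_1)\le Ce^{-m}.$$
This is false when $K$ is large.
\end{proof}

Now let $H=h(D)$ with $h$ real and measurable, and consider the Cauchy problem
\begin{equation}\label{eq:cauchy}
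i\partial_tu=Hu,\qquad u(0)=u_0\in L^2(\R^n).
\end{equation}
Our only assumption on $h$ is the dispersive estimate
\begin{equation}\label{eq:disp}
\|e^{-itH}\varphi(D/\lambda)\|_{L^1\to L^\infty}\le A_0\,(|t|\lambda^{s-2})^{-n/2},\qquad t\ne0,\ \lambda>\Lambda,
\end{equation}
for some $A_0>0$ and $\Lambda\ge0$. By scaling and stationary phase \cite[Section 7.7]{Hor}, it holds in the following cases.
\begin{itemize}
\item[(i)] The symbol $h$ is positively homogeneous of degree $s$, and away from the origin it is smooth with $\det\nabla^2h\ne0$. Here $\Lambda=0$. Examples are $|\xi|^s$ with $s>1$, and the KdV symbol $-\xi^3$ on the line.
\item[(ii)] The symbol $h$ is a polynomial of degree $s$ whose principal part is as in (i). Here $\Lambda$ depends on $h$. Examples are $|\xi|^4\pm|\xi|^2$ and the Kawahara symbol $\xi^5\pm\xi^3$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and assume \eqref{eq:disp} with $s>2$. Let $E_1,E_2\subset\R^n$ have finite measure, and put
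$$r_1=\min\{|E_1|,|E_2|\}^{1/n},\qquad r_2=\max\{|E_1|,|E_2|\}^{1/n}.$$
If $T=t_2-t_1>0$, then every solution of \eqref{eq:cauchy} satisfies
$$\|u_0\|^2\le C\exp\Big(Cr_1\big(\Lambda+(r_2/T)^{1/(s-1)}\big)\Big)\Big(\|u(t_1)\|_{E_1^c}^2+\|u(t_2)\|_{E_2^c}^2\Big),$$
where $C$ depends only on $n$, $s$ and $A_0$. In particular, \eqref{eq:main} holds for $H=(-\Delta)^{s/2}$ with any $s>2$. It also holds, with $n=1$ and $s=3$, for $\partial_tu+\partial_x^3u=0$.
\end{theorem}

\begin{proof}
We may suppose that $r_1>0$ and, reversing time if necessary, that $|E_1|\le|E_2|$. In Theorem \ref{thm:abstract} take
$$U=e^{-iTH},\qquad B=\R^n,\qquad E=E_1,\qquad F=E_2,\qquad\lambda_0=\Lambda+(r_2/T)^{1/(s-1)}.$$
By \eqref{eq:disp} and the inequality $r_2/T\le\lambda_0^{s-1}$, the left side of \eqref{eq:hyp} is at most
$$(|E'||F'|)^{1/2}A_0(T\lambda_j^{s-2})^{-n/2}\le\kappa A_0\big(r_1\lambda_0\,2^{-j(s-2)}\big)^{n/2}.$$
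Since $s>2$, the sequence $(1+j)^{12}2^{-j(s-2)}$ is bounded. So \eqref{eq:hyp} holds with $a=1+Cr_1\lambda_0$. Apply Theorem \ref{thm:abstract} to $f=u(t_1)$.
\end{proof}

For balls, the dispersive estimate can be replaced by a minimal velocity estimate, and the restriction $s>2$ disappears. For $s>1$ this removes the conditions on the radii and on the time in the fractional inequality of \cite{HS}.

\begin{theorem}\label{thm:balls}
Let $H=(-\Delta)^{s/2}$ with $s>1$. Let $E_1,E_2$ be balls centered at the origin, and let $r_1\le r_2$ be their radii in increasing order. Then \eqref{eq:main} holds for all $T>0$, with $C=C(n,s)$.
\end{theorem}

\begin{proof}
As before, we may assume that $E_1$ is the smaller ball. Choose $U,B,E,F$ as in the previous proof, and put
$$\lambda_0=r_1^{-1}+M(r_2/T)^{1/(s-1)},\qquad a=2r_1\lambda_0,$$
with $M=M(n,s)$ large. The sets $E',F'$ in \eqref{eq:hyp} lie in the ball of radius $R=(1+2C_*)r_2$ about the origin. For $\lambda=\lambda_j$, the convolution kernel of $U\varphi(D/\lambda)$ is
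$$k(z)=\Big(\frac{\lambda}{2\pi}\Big)^n\int e^{i(\lambda z\cdot\xi-T\lambda^s|\xi|^s)}\varphi(\xi)\,d\xi.$$
We have $T\lambda^{s-1}\ge M^{s-1}r_2$. So for $|z|\le2R$ and large $M$, the gradient of the phase has size at least $cT\lambda^s$ on $\supp\varphi$. Integrating by parts $2n$ times, we get
$$|k(z)|\le C\lambda^n(M^{s-1}\lambda r_2)^{-2n},\qquad|z|\le2R.$$
Since $\lambda_jr_2\ge2^j$, the left side of \eqref{eq:hyp} is at most $CM^{-2n(s-1)}2^{-jn}$. For large $M$ this is at most $(1+j)^{-6n}$ for all $j$, and Theorem \ref{thm:abstract} applies.
\end{proof}

We turn to $s=2$, that is, to the Fourier transform. For $0<|B|<\infty$ put
$$|B|_{\log}=\int_B\log^{12n}\Big(e+\frac{|\xi|}{|B|^{1/n}}\Big)\,d\xi.$$

\begin{theorem}\label{thm:fourier}
Let $A,B\subset\R^n$ have positive finite measure. Then \eqref{eq:Naz} holds with
$$C(A,B)=C\exp\big(C(|A|\,|B|_{\log})^{1/n}\big),\qquad C=C(n).$$
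\end{theorem}

\begin{proof}
We may assume that $|B|_{\log}<\infty$. Take $U=I$, $E=F=A$ and $\lambda_0=|B|^{1/n}$. The square of the left side of \eqref{eq:hyp} is at most
$$|E'|\,\big|B\cap\{|\xi|\ge\lambda_j/2\}\big|\le C\kappa\,|A|\,|B|_{\log}\,(1+j)^{-12n}.$$
So Theorem \ref{thm:abstract} applies with $a=1+C(|A||B|_{\log})^{1/n}$. For $f\in L^2$ and $g=\chi(D\in B)f$ it gives
$$\|f\|\le\|g\|+\|\hat f\|_{B^c}\le2e^{C_*a}\big(\|f\|_{A^c}+\|\hat f\|_{B^c}\big)+\|\hat f\|_{B^c}.\qedhere$$
\end{proof}

\begin{remark}
One may interchange $A$ and $B$ in Theorem \ref{thm:fourier}, or first apply a volume preserving affine map to $B$. If $B$ lies in a ball of radius $R$, the exponent exceeds the conjectured one by at most a factor $C\log^{12}(e+R/|B|^{1/n})$. By contrast, the term $|A|^{1/n}w(B)$ in \cite{Jam} can exceed it by a factor comparable to $R/|B|^{1/n}$. Neither bound contains the other, since the mean width does not see the distance between the components of a set. We have not tried to optimize the power $12$.
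\end{remark}

\subsection{Sharpness of the inequalities}\label{sec:sharp}
We first show that the exponent in \eqref{eq:main} is attained by balls, whatever the values of $r_1$, $r_2$ and $T$.

\begin{theorem}\label{thm:sharp}
Let $H=(-\Delta)^{s/2}$ with $s>1$. There are $c,C>0$ such that, for all $0<r_1\le r_2$ and $T>0$, some $f\ne0$ satisfies
$$\|f\|_{\{|x|\ge r_1\}}+\|e^{-iTH}f\|_{\{|x|\ge r_2\}}\le C\exp\big(-cr_1(r_2/T)^{1/(s-1)}\big)\|f\|.$$
The same is true for the linear KdV equation, with $s=3$.
\end{theorem}

\begin{proof}
Let $b=b(n,s)>0$ be small, and put
$$\lambda=(br_2/T)^{1/(s-1)},\qquad q=\lfloor b\lambda r_1\rfloor.$$
It suffices to bound the left side by $Ce^{-q}\|f\|$, so we may assume that $q\ge1$. We use a cutoff of Ehrenpreis type; see \cite[Section 1.4]{Hor}. Let $\psi$ be the convolution of the characteristic function of $[3\lambda/2,7\lambda/2]$ with $q$ copies of the uniform probability density on $[-\lambda/2q,\lambda/2q]$. Then $\psi$ is supported in $[\lambda,4\lambda]$, equals $1$ on $[2\lambda,3\lambda]$, and satisfies
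$$|\psi^{(k)}|\le(2q/\lambda)^k\le(2br_1)^k,\qquad0\le k\le q.$$
Define $\hat f(\xi)=\psi(\xi_1)\cdots\psi(\xi_n)$. Then $\|f\|\ge\lambda^{n/2}$.

Fix $\xi\in[\lambda,4\lambda]^n$ and $1\le j\le n$. As a function of its $j$-th variable, the symbol $h$ is holomorphic in the disc of radius $\lambda/2$ about $\xi_j$, with derivative $O(\lambda^{s-1})$. On the disc of radius $\rho=q/(2br_2)\le\lambda/2$ we therefore have
$$T|\operatorname{Im}h|\le CT\lambda^{s-1}\rho\le Cq,$$
with $C$ independent of $b$. Cauchy's estimates give
$$|\partial_j^ke^{-iTh(\xi)}|\le k!\,\rho^{-k}e^{Cq}\le(2br_2)^ke^{Cq},\qquad0\le k\le q.$$
By the Leibniz rule and Plancherel's theorem,
$$\|x_j^qf\|\le3^{n/2}(2br_1)^q\|f\|,\qquad\|x_j^qe^{-iTH}f\|\le3^{n/2}(4e^Cbr_2)^q\|f\|.$$
If $|x|\ge r$, then $|x_j|\ge r/\sqrt n$ for some $j$. So it is enough to choose $b$ with $4\sqrt n\,e^Cb\le e^{-1}$.
\end{proof}

Next we show that Theorem \ref{thm:main} has no counterpart below the order two.

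\begin{theorem}\label{thm:fail}
Let $H=(-\Delta)^{s/2}$ with $0<s<2$, and let $T,\varepsilon>0$. There are open sets $E_1,E_2$ of measure less than $\varepsilon$, and functions $f_k$ with $\|f_k\|=1$, such that
$$\|f_k\|_{E_1^c}+\|e^{-iTH}f_k\|_{E_2^c}\to0\qquad\text{as }k\to\infty.$$
\end{theorem}

\begin{proof}
Fix $0<\mu<1-s/2$, a unit vector $\mathbf e$, and $v\in C_0^\infty(B(0,1))$ with $\|v\|=1$. With $h(\xi)=|\xi|^s$, put
$$\zeta_k=2^k\mathbf e,\qquad\delta_k=2^{-k\mu},\qquad y_k=T\nabla h(\zeta_k),\qquad f_k(x)=\delta_k^{-n/2}e^{i\zeta_k\cdot x}v(x/\delta_k).$$
For each fixed $\xi$, Taylor's formula shows that
$$h(\zeta_k+\xi/\delta_k)-h(\zeta_k)-\nabla h(\zeta_k)\cdot\xi/\delta_k=O\big(2^{k(s-2+2\mu)}\big)\to0.$$
By dominated convergence on the Fourier side, there are constants $c_k$ of modulus one with $\|e^{-iTH}f_k-c_kf_k(\cdot-y_k)\|\to0$. Now take $E_1=B(0,\delta_{k_0})$ and $E_2=\bigcup_{k\ge k_0}B(y_k,\delta_k)$ with $k_0$ large.
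\end{proof}

\section{Applications}\label{sec:appl}

Throughout this section $H$ satisfies \eqref{eq:disp} with $s>2$ and $\Lambda=0$, and constants depend only on $n$, $s$ and $A_0$. We start with unique continuation. For $f\in L^2$ put
$$\mathcal E(f,r)=\inf\big\{\|f\|_{E^c}:\ |E|\le r^n\big\}.$$
This quantity depends only on the distribution function of $|f|$.

\begin{corollary}\label{cor:uc}
There is $\gamma>0$ with the following property. Let $u$ solve \eqref{eq:cauchy}, and let $T=t_2-t_1>0$. If
$$\liminf_{r\to\infty}\ \exp\big(\gamma(r^s/T)^{1/(s-1)}\big)\big(\mathcal E(u(t_1),r)+\mathcal E(u(t_2),r)\big)=0,$$
then $u\equiv0$.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main}, take the infimum over all $E_1,E_2$ of measure at most $r^n$. Then let $r\to\infty$ along a suitable sequence.
\end{proof}

For the KdV equation the decay rate here is $\exp(-\gamma r^{3/2}/\sqrt T)$. The same power $3/2$ occurs in the theorem of Escauriaza, Kenig, Ponce and Vega \cite{EKPV}, which covers nonlinear equations and needs decay on one half-line only. Corollary \ref{cor:uc} is linear, but it makes no assumption on where the solution is large.

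Since the constant in Theorem \ref{thm:main} depends on the sets only through their measures, the unobserved set may also move in an arbitrary way.

\begin{corollary}
Let $I\subset\R$ have positive finite measure. Let $E\subset I\times\R^n$ be measurable, and suppose that its slices satisfy $|E_t|\le r^n$. Then every solution of \eqref{eq:cauchy} satisfies
$$\|u_0\|^2\le\frac C{|I|}\exp\big(C(r^s/|I|)^{1/(s-1)}\big)\int_I\|u(t)\|_{E_t^c}^2\,dt.$$
\end{corollary}

\begin{proof}
The pairs $(t,t')\in I\times I$ with $|t-t'|\ge|I|/4$ form a set of measure at least $|I|^2/2$. Integrate the inequality of Theorem \ref{thm:main} over this set.
\end{proof}

Finally we consider the impulse control problem of \cite{WWZ,HS}, with controls vanishing on general sets. Let $0<t_1<t_2<t_3$, and let $E_1,E_2,r_1,r_2,T$ be as in Theorem \ref{thm:main}. The controlled equation is
\begin{equation}\label{eq:control}
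i\partial_tu-Hu=\delta_{t=t_1}\chi(E_1^c)w_1+\delta_{t=t_2}\chi(E_2^c)w_2,\qquad u(0)=u_0.
\end{equation}

\begin{theorem}
For all $u_0,u_1\in L^2(\R^n)$ there are $w_1,w_2\in L^2(\R^n)$ such that the solution of \eqref{eq:control} satisfies $u(t_3)=u_1$ and
$$\|w_1\|^2+\|w_2\|^2\le C\exp\big(Cr_1(r_2/T)^{1/(s-1)}\big)\|u_1-e^{-it_3H}u_0\|^2.$$
For $H=(-\Delta)^{s/2}$ and for the linear KdV equation, this cost is optimal up to the value of $C$.
\end{theorem}

\begin{proof}
We use the standard duality argument; compare \cite[Lemma 5.1]{WWZ}. We have $u(t_3)=e^{-it_3H}u_0+W(w_1,w_2)$, where
$$W(w_1,w_2)=-i\sum_{k=1}^2e^{-i(t_3-t_k)H}\chi(E_k^c)w_k.$$
Let $\mathcal C$ be the best constant in the observability inequality for $E_1$, $E_2$ and $T$. Equivalently, $\mathcal C$ is the best constant in $\|f\|^2\le\mathcal C\|W^*f\|^2$. By Theorem \ref{thm:main} it is finite, so $WW^*$ is invertible and $\|(WW^*)^{-1}\|=\mathcal C$. The solution of $Ww=g$ of least norm is $w=W^*(WW^*)^{-1}g$, and $\|w\|^2=\langle(WW^*)^{-1}g,g\rangle$. So the control cost is exactly $\mathcal C$. Theorem \ref{thm:main} bounds it from above, and Theorem \ref{thm:sharp} bounds it from below for balls.
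\end{proof}

\appendix
\section{A frequency cutoff of finite range}

\begin{lemma}\label{lem:cutoff}
Let $\lambda$, $m$ and $\ell$ be as in \eqref{eq:ell}. There is a function $p:\R^n\to[0,1]$ such that $p(D)$ is a finite linear combination of translations by vectors in $[-\ell,\ell]^n$, and
$$p(\xi)\le e^{-4m}\ \text{ for }|\xi|\le\lambda/4,\qquad p(\xi)\ge\tfrac12\ \text{ for }\lambda/2\le|\xi|\le\lambda.$$
\end{lemma}

\begin{proof}
Put $M=512n^2m$ and $t(\xi)=\frac1n\sum_{j=1}^n\sin^2(\xi_j/\lambda)$, and define
$$p(\xi)=\sum_{M/(8n)\le k\le M}\binom Mk\,t(\xi)^k(1-t(\xi))^{M-k}.$$
This is a tail probability of a binomial distribution, so $0\le p\le1$. It is also a trigonometric polynomial with frequencies in $[-2M/\lambda,2M/\lambda]^n=[-\ell,\ell]^n$.

Recall Hoeffding's inequality \cite{Hoe}: the mean of $M$ independent Bernoulli variables exceeds its expectation by $\delta$ or more with probability at most $e^{-2M\delta^2}$, and the same bound holds for deviations below the expectation. If $|\xi|\le\lambda/4$, then $t(\xi)\le1/(16n)$, and hence
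$$p(\xi)\le e^{-2M/(16n)^2}=e^{-4m}.$$
If $\lambda/2\le|\xi|\le\lambda$, then $t(\xi)\ge1/(6n)$, because $\sin^2y\ge2y^2/3$ for $|y|\le1$. Hence
$$1-p(\xi)\le e^{-2M/(24n)^2}\le e^{-m}\le\tfrac12.\qedhere$$
\end{proof}

\end{document}
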